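\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Semilinear wave equations with long range potential]
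{The critical power for semilinear wave equations with space dependent damping and long range potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study small solutions of $u_{tt}-\Delta u+D(x)u_t+V(x)u=|u|^p$ with a repulsive long range potential, $V\sim |x|^{-\al}$, $1\le\al<2$, and critical or short range damping. The Strauss exponent is replaced by a new critical power. For short range damping, it equals $1+\sqrt\al$ in three space dimensions and $(3+\sqrt{1+8\al})/2$ in two. Blow up is proved in all dimensions $n\ge2$. Global existence is proved for $n=2,3$, without symmetry of the data or smallness of the coefficients. For $\al>1$ and $p>2$, we obtain matching upper and lower bounds for the lifespan, including the critical case. For the Coulomb potential and radial data, the critical power is $(n+1)/(n-1)$ for all $n\ge3$, and it belongs to the range of global existence.
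\end{abstract}

\maketitle

\section{Introduction}

This paper deals with power-type semilinear wave equations whose potential decays more slowly than the inverse square. For $n\ge2$ and $p>1$, consider
\begin{equation}\label{main}
\left\{
\begin{aligned}
&u_{tt}-\Delta u+D(x)u_t+V(x)u=|u|^p,\quad (t,x)\in(0,T)\times\R^n,\\
&u(0,x)=\e f(x),\quad u_t(0,x)=\e g(x).
\end{aligned}
\right.
\end{equation}
The coefficients are functions of $r=|x|$, and $f,g\in C_c^\infty(\R^n)$ are supported in $B_R=\{r\le R\}$. The basic problem is to find the critical power $p_c$. Below it, suitable data lead to blow up however small $\e>0$ is. Above it, small data give global solutions.

When $rD\to d$ and $r^2V\to v_\infty$ at infinity, Lai, Liu, Tu and Wang \cite{LLTW} conjectured that
\begin{equation}\label{conj}
p_c=\max\Big(p_S(n+d),\,1+\frac{2}{n-1+\rho}\Big),\quad
\rho=\sqrt{\Big(\frac{n-2}{2}\Big)^2+v_\infty}-\frac{n-2}{2},
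\end{equation}
where $p_S$ is the Strauss exponent. We consider the long range case
\[
V\sim v\,r^{-\al},\qquad v>0,\quad \al<2 .
\]
Letting $v_\infty\to\infty$ in \eqref{conj} suggests that $p_c=p_S(n+d)$ in this case. For the heat equation, on the other hand, such a potential lowers the critical power to $1$; see Zhang \cite{Zhang}. Neither guess is correct. For $1\le\al<2$, the relevant power is $p_\al(n+d)$, where $p_\al(m)$ is the positive root of
\begin{equation}\label{gamma}
\ga_\al(p,m):=2(\al-1)+(m+1)p-(m-1)p^2 .
\end{equation}
It increases with $\al$ from $p_1(m)=\frac{m+1}{m-1}$ to $p_2(m)=p_S(m)$, and
\[
p_\al(3)=1+\sqrt\al,\qquad p_\al(2)=\frac{3+\sqrt{1+8\al}}{2}.
\]

Here is a heuristic explanation. Throughout the paper, we set
\begin{equation}\label{k}
m=n+d,\qquad k=\frac{(m-1)(p-1)}2,\qquad \ga=\ga_\al(p,m)=2(\al-1)-2p(k-1).
\end{equation}
In the variables $\tau=t-r$ and $r$, the function $\psi=r^{(m-1)/2}u$ approximately solves
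\[
2\pa_\tau\pa_r\psi+v r^{-\al}\psi=r^{-k}|\psi|^p
\]
near the light cone. This model is invariant under $\psi\mapsto\la^{\frac{\al-k}{p-1}}\psi(\la^{\al-1}\tau,\la r)$. So the potential confines the wave-like behavior to the thin layer $t-r\les r^{\al-1}$. The total strength $\int|\psi|^pd\tau$ of the source is scale invariant exactly when $\ga=0$.

We work with energy solutions, as in \cite{LLTW}.

\begin{defn}
An energy solution of \eqref{main} on $[0,T]$ is a function
\[
u\in C([0,T];H^1)\cap C^1([0,T];L^2)\cap L^p([0,T]\times\R^n),\qquad \supp u(t)\subset B_{t+R},
\]
which takes the given data and solves the equation in the sense of distributions. The lifespan $T_\e$ is the supremum of all $T$ for which an energy solution exists.
\end{defn}

We now review earlier work and state our results, according to the decay of $V$.

\medskip
{\bf (I) Short range or critical potential, $V=\mathcal O(|x|^{-2})$}
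\medskip

For $D=V=0$, John \cite{John} found $p_c=1+\sqrt2$ when $n=3$, and Strauss \cite{Strauss} proposed $p_c=p_S(n)$ in general. See \cite{Glassey,GLS} for global existence and \cite{Sideris,YZ06,Zhou} for blow up. Short range potentials were shown not to change this power, under various assumptions, by Strauss--Tsutaya \cite{ST} and Yordanov--Zhang \cite{YZ05}; see also Georgiev--Kubo \cite{GK}. With short range damping, blow up for $p\le p_S(n)$ is proved in \cite{LLTW} and, at the critical power with a potential, by Ikeda--Tu--Wang \cite{ITW}. Adamson--Metcalfe--Wang \cite{AMW1} proved the corresponding global existence for $n=3$ and $V=0$.

For coefficients of critical decay, blow up results supporting \eqref{conj} are given in \cite{DKS,LLTW}. Global existence has been obtained for radial data with inverse square potentials \cite{DFW}, for radial data with special pairs $(D,V)$ \cite{GKW,KK}, and for $n=3$, $V=0$, $D=d/(1+r)$ with $0<d\le1/7$ \cite{AMW2}.

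\medskip
{\bf (II) Long range potential, $V\sim|x|^{-\al}$ with $1\le\al<2$}
\medskip

Slowly decaying negative potentials are known to cause blow up \cite{ST}. For positive ones, we know of no earlier determination of the critical power. We use two sets of assumptions on the radial functions $D$ and $V$.

\smallskip
{\bf (A)} $D$ and $V$ are continuous for $r>0$, and for some $d\ge0$,
\[
0\le V\le Cr^{-\al},\qquad 0\le D\le C\jr^{-1},\qquad D-d/r\in L^1((1,\infty),dr).
\]

{\bf (B)} $D,V\in C^\infty(\R^n)$, $V'\le0$, $r^\al V\to v>0$ as $r\to\infty$, and for all $j\ge0$,
\[
|D^{(j)}(r)|\le C_j\jr^{-1-j},\qquad |V^{(j)}(r)|\le C_j\jr^{-\al-j}.
\]

Both hold for $V=v\jr^{-\al}$ with any $v>0$, together with either $D=d\jr^{-1}$ or a short range damping $D=\mu\jr^{-1-\de}$, $\mu\ge0$, $\de>0$. In the latter case $d=0$.

\begin{thm}\label{thm-blow}
Let $n\ge2$ and $1\le\al<2$, and assume {\rm(A)}. Let $f,g\ge0$, not both zero.

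{\rm(i)} If $\al>1$ and $1<p\le p_\al(n+d)$, then $T_\e<\infty$ for every $\e>0$. For small $\e$,
\begin{equation}\label{upper}
T_\e\le
\begin{cases}
C\e^{-\frac{2p(p-1)}{\ga_\al(p,n+d)}}, & 1<p<p_\al(n+d),\\
\exp\big(C\e^{-p(p-1)}\big), & p=p_\al(n+d).
\end{cases}
\end{equation}

{\rm(ii)} If $\al=1$ and $1<p<p_1(n+d)$, then $T_\e<\infty$ for every $\e>0$. For any $\de>0$ and small $\e$, we have $T_\e\le C_\de\,\e^{-\frac{2p(p-1)}{\ga_1(p,n+d)}-\de}$.
\end{thm}

Our main result is the converse. It requires no sign or symmetry of the data.

\begin{thm}\label{thm-exist}
Let $n\in\{2,3\}$, $1\le\al<2$ and $p>2$, and assume {\rm(A)} and {\rm(B)}. For any $f,g\in C_c^\infty(\R^n)$, there are $\e_0,c>0$ such that the following hold for $0<\e\le\e_0$.

{\rm(i)} If $p>p_\al(n+d)$, then \eqref{main} has a bounded global energy solution.

{\rm(ii)} If $\al>1$, then
\begin{equation}\label{lower}
T_\e\ge
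\begin{cases}
c\,\e^{-\frac{2p(p-1)}{\ga_\al(p,n+d)}}, & 2<p<p_\al(n+d),\\
\exp\big(c\,\e^{-p(p-1)}\big), & 2<p=p_\al(n+d).
\end{cases}
\end{equation}
\end{thm}

Since $\ga_\al(2,m)=2(2+\al-m)$, we have $p_\al(m)\ge2$ exactly when $m\le2+\al$. This gives the following.

\begin{cor}\label{cor}
Let $1\le\al<2$ and $n+d\le2+\al$, and assume {\rm(A)} and {\rm(B)}. Then $p_c=p_\al(n+d)$. In particular, for short range or vanishing damping,
\[
p_c=1+\sqrt\al\quad(n=3),\qquad p_c=\frac{3+\sqrt{1+8\al}}{2}\quad(n=2).
\]
When $\al>1$, both bounds in \eqref{upper} are sharp for $p>2$.
\end{cor}

Thus the critical power depends on the decay rate of the potential but not on its size, and the second term of \eqref{conj} has no counterpart.

\medskip
{\bf (III) Coulomb and more slowly decaying potentials}
\medskip

Li, Luo and Shen \cite{LLS} studied linear waves and radial defocusing waves with a repulsive Coulomb potential. For \eqref{main} with radial data, we can treat this potential in all dimensions $n\ge3$, including the endpoint.

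\begin{thm}\label{thm-Coul}
Let $n\ge3$, $D=0$ and $V=v|x|^{-\al}$ with $v>0$ and $0<\al\le1$. If
\[
1+\frac{2\al}{n-1}\le p<1+\frac{2\al}{n-2}
\]
and $f,g$ are radial, then \eqref{main} has a global energy solution for small $\e$.
\end{thm}

Together with Theorem \ref{thm-blow}, this shows that the radial critical power for $V=v/|x|$ is $\frac{n+1}{n-1}$. In contrast with the case $\al>1$, small solutions are global at the critical power itself. Theorem \ref{thm-Coul} also shows that the formula $1+\sqrt\al$ does not continue to $\al<1$ for radial data, since then $1+\al<1+\sqrt\al$.

\begin{rem}
Two ranges remain open. If $n+d>2+\al$, in particular if $n\ge4$, then $p_\al(n+d)<2$. In that case we do not know whether Theorem \ref{thm-blow} is sharp, except in the setting of Theorem \ref{thm-Coul}. For $\al<1$, we do not determine the critical power.
\end{rem}

For blow up, we use the test function method \cite{MP} with the positive solutions $e^{-\la t}\phi_\la(x)$ of the dual equation, as in \cite{YZ05,LLTW}. The new point is to combine them with a cut-off adapted to the layer $t-r\le t^{\al-1}$. At the critical power we integrate in $\la$, an idea also used in \cite{ISW,LLTW,ITW}.

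For existence, we use the $r^p$-weighted method of Dafermos and Rodnianski \cite{DR}, which was applied to the damped Strauss problem in \cite{AMW1,AMW2}. Commutation with $rL$ and $r^2L$, where $L=\pa_t+\pa_r$, goes back to \cite{Schlue,Mos,AAG}; see \cite{Gajic} for inverse square potentials. Here the potential is the main term, and we commute essentially with $V^{-1}L$. This gives a sharp $L^s_\tau$ bound for the wave produced by a source on a dyadic shell. The bound is invariant under time translation, and no time decay estimate is needed.

\subsubsection*{Outline}
Section \ref{sec-lin} states the two linear ingredients, which are proved in Section \ref{sec-pf}. Theorems \ref{thm-blow}, \ref{thm-exist} and \ref{thm-Coul} are proved in Sections \ref{sec-blow}, \ref{sec-exist} and \ref{sec-Coul}, respectively.

\subsubsection*{Notations}
We write $\jr=\sqrt{1+r^2}$, $x=r\om$, $\pa=(\pa_t,\nabla)$, $p'=p/(p-1)$, and
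\[
P=\pa_t^2-\Delta+D\pa_t+V,\qquad P^*=\pa_t^2-\Delta-D\pa_t+V .
\]
The implicit constants in $\les$ and $\simeq$ are independent of $\e$, of time and of the dyadic indices. We fix a smooth $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,1/2]$ and $\eta=0$ on $[1,\infty)$.

\section{Elliptic equations and linear estimates}\label{sec-lin}

\subsection{Eigenfunctions for the dual problem}
The function $e^{-\la t}\phi_\la(x)$ is annihilated by $P^*$ when
\begin{equation}\label{eig}
\Delta\phi_\la=(\la^2+\la D+V)\phi_\la .
\end{equation}

\begin{lem}\label{lem-eig}
Let $n\ge2$ and $1\le\al<2$, and assume {\rm(A)}. For each $\la>0$, \eqref{eig} has a positive radial solution $\phi_\la\in C(\R^n)\cap H^1_{loc}$, nondecreasing in $r$, with the following properties.

{\rm(i)} If $\al>1$, then uniformly for $0<\la\le1$,
\[
\phi_\la\simeq r^{-\frac{n-1-d}2}e^{\la r},\qquad r\ge\tfrac14\la^{-\frac1{\al-1}} .
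\]

{\rm(ii)} If $\al=1$, there is $C_0\ge1$, independent of $\la$, such that
\[
\phi_\la\le C_\la r^{-\frac{n-1-d}2+\frac{C_0}\la}e^{\la r},\qquad r\ge1 .
\]
\end{lem}

\subsection{Estimates along outgoing cones}
Assume now (A) and (B). Set
\[
A(r)=r^{\frac{n-1}2}\exp\Big(\frac12\int_0^rD(s)\,ds\Big),\qquad \psi=Au .
\]
Then $A\ge r^{(n-1)/2}$, and $A\simeq r^{(m-1)/2}$ for $r\ge1$. In the coordinates $(\tau,r,\om)$, we have $\pa_\tau=\pa_t$, and $L=\pa_t+\pa_r$ is the derivative in $r$ at fixed $\tau$. Let $Y=rL$, and let $Z$ stand for $\pa_t$ and the rotations $\Omega_{ij}=x_i\pa_j-x_j\pa_i$. Each $Z$ commutes with $P$, with $Y$ and with radial functions.

For $j\ge0$, let $I_j=[2^j,2^{j+2}]$, and define the following functions of $\tau$:
\[
|h|_j^2=\int_{I_j}\int_{\Sp^{n-1}}|h(\tau+r,r\om)|^2\,d\om\frac{dr}r,\qquad
[h]_j=\sum_{|\nu|\le2}|Z^\nu h|_j+\sum_{|\nu|\le1}|YZ^\nu h|_j .
\]
Let $\langle h\rangle_j(\tau,\om)$ be the mean of $h$ over $I_j$ with respect to $dr/r$. We measure the oscillation of $\psi$ by $o_0=[\psi]_0$ and
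\[
o_j=\sum_{|\nu|\le2}|Z^\nu\psi-\langle Z^\nu\psi\rangle_j|_j+\sum_{|\nu|\le1}|YZ^\nu\psi|_j,\qquad j\ge1 .
\]
Consecutive intervals overlap, so the difference of two consecutive means is controlled by the two oscillations. Hence
\begin{equation}\label{tele}
[\psi]_i\les\sum_{l\le i}o_l .
\end{equation}

Fix a smooth partition of unity $1=\sum_{j\ge-1}\chi_j(r)$, where $\chi_{-1}$ is supported in $\{r<2\}$, and $\chi_j(r)=\chi_0(2^{-j}r)$ for $j\ge0$ with $\chi_0\in C_c^\infty(1,4)$. We measure sources by
\[
\|F\|_{(-1)}=\|\chi_{-1}F\|_{H^2(\R^{1+n})},\qquad
\|F\|_{(j)}=\big\|[A\chi_jF]_j\big\|_{L^1_\tau\cap L^2_\tau}\quad(j\ge0).
\]
Let $\Gamma=\{r\le t+R+2\}$. If $F\in H^2_{loc}(\R^{1+n})$ is supported in $\Gamma$, we denote by $\cE F\in H^3_{loc}(\R^{1+n})$ the solution of $Pu=F$ supported in $\Gamma$.

\begin{prop}\label{prop}
Let $1\le\al<2$, and assume {\rm(A)} and {\rm(B)}. Let $-\frac12<\ka<\frac{\al-1}2$ with $\ka\ne0$. If $F$ is as above, $j\ge-1$ and $u=\cE(\chi_jF)$, then for all $i\ge0$ and $2\le s\le\infty$,
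\begin{equation}\label{key}
\|u\|_{H^3(\R\times B_4)}+2^{i(\ka-\frac{\al-1}s)}\|o_i\|_{L^s_\tau}\le C_\ka\,2^{j(1+|\ka|)}\|F\|_{(j)} .
\end{equation}
\end{prop}

\section{Proof of Lemma \ref{lem-eig} and Proposition \ref{prop}}\label{sec-pf}

\subsection{Proof of Lemma \ref{lem-eig}}
Let $Q=\la^2+\la D+V\ge0$. Since $Q=\mathcal O(r^{-\al})$ near $0$ with $\al<2$, the Volterra equation
\[
\phi(r)=1+\int_0^rs^{1-n}\int_0^s\sigma^{n-1}Q(\sigma)\phi(\sigma)\,d\sigma\,ds
\]
can be solved by iteration. The solution is positive and nondecreasing, and $\phi'=\mathcal O(r^{1-\al})$ near $0$. So $\phi$ is an $H^1_{loc}$ solution of \eqref{eig}.

For the asymptotics, we use the Riccati equation, as in \cite{ITW}. The function $z=\phi'/\phi\ge0$ satisfies $z'+z^2+\frac{n-1}rz=Q$. Put $z_0=\la-\frac{n-1-d}{2r}$ and $y=z-z_0$. Then
\[
y'+\Big(z+z_0+\frac{n-1}r\Big)y=\la\Big(D-\frac dr\Big)+V+\mathcal O(r^{-2}),
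\]
where the last term does not depend on $\la$. The coefficient of $y$ is at least $\la$. Thus, for $r\ge a\ge1/4$,
\begin{equation}\label{ric}
\la\int_a^r|y|\,ds\le|y(a)|+C\la+C\int_a^rs^{-\al}ds .
\end{equation}
With $a=1$, this gives (ii).

For (i), take $a=\frac14\la^{-1/(\al-1)}$. Then $a^{-1}\les\la$, $a^{1-\al}\simeq\la$ and $a^{-\al}\les\la^2$. So $Q\le K^2\la^2$ on $[a/2,a]$ with $K$ independent of $\la$, and $z'\le K^2\la^2-z^2$ there. Comparison with the supersolution $K\la+(r-a/2)^{-1}$ gives $z(a)\les\la$, and hence $|y(a)|\les\la$. Now \eqref{ric} yields $\int_a^\infty|y|\,ds\les1$. We obtain (i) by normalizing $\phi_\la(a)=a^{-(n-1-d)/2}e^{\la a}$. \qed

\subsection{Local energy estimate}
Assumption (B) implies $V\simeq\jr^{-\al}$. It also implies $rV'/V\to-\al$, because $r^\al V$, as a function of $\ln r$, has a limit and a bounded second derivative.

\begin{lem}\label{lem-LE}
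Let $\de>0$, and let $u$ be smooth and supported in a cone $\{r\le t+C\}$. Then, with norms in $L^2(\R^{1+n})$,
\[
\|u\|_{LE}:=\|\jr^{-\frac{1+\de}2}\pa u\|+\|\jr^{-\frac{1+\al}2}u\|\les\|\jr^{\frac{1+\de}2}Pu\| .
\]
\end{lem}

\begin{proof}
Restrict all integrals to $t\le T$, so that they are finite. Let $a$ be the right side and $b$ the left side, and let $b_0$ be the left side with $\pa u$ replaced by $\nabla u$. The multiplier $u_t$ gives
\begin{equation}\label{energy}
\int(|\pa u|^2+Vu^2)\,dx\Big|_{t=T}+\iint Du_t^2\les ab .
\end{equation}
As $\jr^{-2}\les V$, this bounds all the terms at $t=T$ below.

If $|w(x)|\les\jr^{-1}$ and $|\Delta w|\les\jr^{-3}$, the multiplier $wu$ gives
\[
\iint w(|\nabla u|^2+Vu^2-u_t^2)=\iint\Big(\frac{\Delta w}2u^2+wuPu\Big)-\int w\Big(uu_t+\frac D2u^2\Big)dx\Big|_{t=T}.
\]
The right side is $\mathcal O(ab+b_0^2)$. Taking $w=\jr^{-1-\de}$ and $w=D$, and using \eqref{energy}, we find
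\begin{equation}\label{lagr}
b^2\les ab+b_0^2,\qquad \iint D|\nabla u|^2\les ab+b^2 .
\end{equation}

Next we use a multiplier of Morawetz type \cite{Mor}. Let $h_0$ be smooth, with $h_0'>0$, $h_0(s)=s$ for $s\le1$, and $h_0'(s)=s^{-1-\de}$ for $s\ge2$. Put $h(r)=h_0(r/\Lambda)$, $X=h\pa_r$ and $Mu=Xu+\frac12(\dv X)u$. Then
\begin{multline*}
\iint h'u_r^2+\frac hr(|\nabla u|^2-u_r^2)-\Big(\frac{hV'}2+\frac{\Delta\dv X}4\Big)u^2\\
=\iint(Pu-Du_t)Mu-\int u_tMu\,dx\Big|_{t=T}.
\end{multline*}
For $r\le\Lambda$, we have $\Delta\dv X=0$ and $V'\le0$. For $r\ge\Lambda$ with $\Lambda$ large, we have $-hV'\ge cr^{-1-\al}$ and $|\Delta\dv X|\le Cr^{-3}$, where $c$ and $C$ are independent of $\Lambda$. Since $\al<2$, we can fix $\Lambda$ so that the left side controls
\[
\iint\jr^{-1-\de}|\nabla u|^2+\iint_{r\ge\Lambda}r^{-1-\al}u^2 .
\]
By Poincar\'e's inequality on $B_{2\Lambda}$, it controls $b_0^2$. As $|Mu|\les|\nabla u|+\jr^{-1}|u|$, \eqref{energy} and \eqref{lagr} give
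\[
b^2\les ab+b_0^2\les ab+(ab)^{1/2}(ab+b^2)^{1/2}.
\]
Hence $b\les a$, uniformly in $T$.
\end{proof}

\subsection{Weighted estimate near infinity}
For functions $\beta(r)$ and $W(r)$, let
\[
\cL_{\beta,W}=2\pa_\tau L-L^2+\beta L+W-r^{-2}\Delta_\om .
\]
A direct computation gives
\begin{equation}\label{conjug}
A\,Pu=\cL_{D,W}\psi,\qquad W=V+\frac{(n-1)(n-3)}{4r^2}+\frac{D'}2-\frac{D^2}4 .
\end{equation}
Since $\al<2$, this $W$ satisfies
\begin{equation}\label{W}
W\simeq r^{-\al}\ \text{ for large } r,\qquad rW'/W\to-\al .
\end{equation}
In the next two norms, $L^2$ means $L^2(dr\,d\om)$ at fixed $\tau$:
\begin{align*}
\|w\|_{E_q}&=\|r^{\frac q2}Lw\|_{L^\infty_\tau L^2}+\big\|r^{\frac{q-1}2}\big(|Lw|+r^{-\frac\al2}|w|+r^{-1}|\nabla_\om w|\big)\big\|_{L^2_\tau L^2},\\
\|G\|_{S_q}&=\inf_{G=G_1+G_2}\Big(\|r^{\frac q2}G_1\|_{L^1_\tau L^2}+\|r^{\frac{q+1}2}G_2\|_{L^2_\tau L^2}\Big).
\end{align*}

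\begin{lem}\label{lem-rp}
Let $q<\al$. Let $W$ be any function satisfying \eqref{W}, and suppose that $\liminf_{r\to\infty}r\beta>-q/2$. Then there is $R_0$ such that
\[
\|w\|_{E_q}\les\|\cL_{\beta,W}w\|_{S_q}
\]
for all smooth $w$ supported in a set $\{R_0\le r\le t+C\}$.
\end{lem}

\begin{proof}
Up to a divergence on the sphere, $r^qLw\cdot\cL_{\beta,W}w$ equals
\begin{multline*}
\pa_\tau\big(r^q|Lw|^2\big)+\frac12L\Big(r^q\big(-|Lw|^2+Ww^2+r^{-2}|\nabla_\om w|^2\big)\Big)\\
+\Big(\frac q2+r\beta\Big)r^{q-1}|Lw|^2-\frac12(r^qW)'w^2+\frac{2-q}2r^{q-3}|\nabla_\om w|^2 .
\end{multline*}
For large $r$, the second line is at least $c\,r^{q-1}(|Lw|^2+r^{-\al}w^2+r^{-2}|\nabla_\om w|^2)$. Integrate with respect to $d\tau\,dr\,d\om$ over $\{\tau\le\tau_1,\ \tau+r\le T\}$, which meets $\supp w$ in a compact set. The flux through $\tau=\tau_1$ is $r^q|Lw|^2$. The flux through $\tau+r=T$ is
\[
\tfrac12r^q\big(|Lw|^2+Ww^2+r^{-2}|\nabla_\om w|^2\big)\ge0 .
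\]
Take the supremum over $\tau_1$, apply the Cauchy--Schwarz inequality to the source term, and let $T\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}
After multiplying $F$ by $\eta(t/T)$ with $T$ large and mollifying, we may assume that $F$ and $u$ are smooth. The general case then follows from Fatou's lemma. Let
\[
q=1+2\ka\in(0,\al),\qquad \cS=2^{j(1+|\ka|)}\|F\|_{(j)} .
\]

\emph{Step 1: bounded $r$.} Apply Lemma \ref{lem-LE} with $\de=2|\ka|$ to $u$, $\pa_tu$ and $\pa_t^2u$. Since $A\ge r^{(n-1)/2}$, we get $\sum_{l\le2}\|\pa_t^lu\|_{LE}\les\cS$. Interior elliptic estimates for $\Delta u=u_{tt}+Du_t+Vu-\chi_jF$ and for its time derivative then give
\begin{equation}\label{loc}
\|u\|_{H^3(\R\times B_K)}\le C_K\,\cS\qquad\text{for every }K .
\end{equation}
By the Sobolev inequality in $\tau$, it follows that $\|[\psi]_i\|_{L^2_\tau\cap L^\infty_\tau}\le C_i\cS$. So it remains to prove \eqref{key} for large $i$.

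\emph{Step 2: the first weighted estimate.} Let $R_0\ge2$ be large, and put $\zeta=1-\eta(r/2R_0)$ and $\tilde\psi=\zeta\psi$. By \eqref{conjug},
\[
\cL_{D,W}\tilde\psi=G:=\zeta A\chi_jF+A[P,\zeta]u .
\]
We place the first term in $L^1_\tau L^2$, where the weight contributes $2^{j(q+1)/2}=2^{j(1+\ka)}$. The second term is supported in $R_0\le r\le2R_0$; we place it in $L^2_\tau L^2$ and use \eqref{loc}. This gives
\begin{equation}\label{G}
\sum_{|\nu|\le2}\|Z^\nu G\|_{S_q}+\sum_{|\nu|\le1}\|YZ^\nu G\|_{S_q}\les\cS .
\end{equation}
Since $D\ge0$ and $q>0$, Lemma \ref{lem-rp} yields
\begin{equation}\label{first}
\sum_{|\nu|\le2}\|Z^\nu\tilde\psi\|_{E_q}\les\cS .
\end{equation}

\emph{Step 3: the commuted estimate.} Let $|\nu|\le1$, and set
\[
w=W^{-1}LZ^\nu\tilde\psi,\qquad \beta=D-W'/W .
\]
Dividing the equation for $Z^\nu\tilde\psi$ by $W$, we get
\[
2\pa_\tau w-Lw+\beta w+Z^\nu\tilde\psi-r^{-2}W^{-1}\Delta_\om Z^\nu\tilde\psi=W^{-1}Z^\nu G .
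\]
Applying $L$, we obtain an equation of the same type as before:
\begin{equation}\label{comm}
\cL_{\beta,W+\beta'}\,w=L(W^{-1}Z^\nu G)+(r^{-2}W^{-1})'\Delta_\om Z^\nu\tilde\psi .
\end{equation}
Here $\beta'=\mathcal O(r^{-2})$ and $\beta''=\mathcal O(r^{-3})$, so $W+\beta'$ satisfies \eqref{W}. Let $\tilde q=q-2(\al-1)$. Then $\tilde q<\al$ and
\[
\liminf_{r\to\infty}r\beta+\frac{\tilde q}2\ge\al+\frac{\tilde q}2=1+\frac q2>0 .
\]
So Lemma \ref{lem-rp} applies to \eqref{comm} with the exponent $\tilde q$, provided $R_0$ was chosen large enough.

We estimate the right side of \eqref{comm} in $S_{\tilde q}$. The first term is bounded pointwise by $Cr^{\al-1}(|Z^\nu G|+|YZ^\nu G|)$, so its norm is $\les\cS$ by \eqref{G}. For the second term, since $\Delta_\om=\sum_{i<j}\Omega_{ij}^2$,
\[
r^{\frac{\tilde q+1}2}\big|(r^{-2}W^{-1})'\Delta_\om Z^\nu\tilde\psi\big|\les r^{\frac{q-3}2}\sum_{|\mu|\le2}|\nabla_\om Z^\mu\tilde\psi| ,
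\]
and the right side is $\les\cS$ in $L^2_\tau L^2$ by \eqref{first}. Therefore $\|w\|_{E_{\tilde q}}\les\cS$. We keep only the undifferentiated term of this norm. As $|w|\simeq r^{\al-1}|YZ^\nu\tilde\psi|$, it gives
\begin{equation}\label{second}
\sum_{|\nu|\le1}\|r^{\frac{q-1-\al}2}YZ^\nu\tilde\psi\|_{L^2_\tau L^2}\les\cS .
\end{equation}
This improves the bound for the same quantity in \eqref{first} by the factor $r^{1-\al/2}$.

\emph{Step 4: conclusion.} Let $2^i\ge2R_0$, so that $\tilde\psi=\psi$ on $I_i$. By \eqref{first} and \eqref{second},
\[
\|o_i\|_{L^2_\tau}\les\|[\psi]_i\|_{L^2_\tau}\les2^{i\frac{\al-q}2}\cS=2^{i(\frac{\al-1}2-\ka)}\cS .
\]
By Poincar\'e's inequality on $I_i$ and \eqref{first},
\[
\|o_i\|_{L^\infty_\tau}\les\sum_{|\nu|\le2}\big\||YZ^\nu\psi|_i\big\|_{L^\infty_\tau}\les2^{-i\ka}\cS .
\]
H\"older's inequality now gives \eqref{key}. \qed

\section{Proof of Theorem \ref{thm-blow}}\label{sec-blow}

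\subsection{Test function method}
Let $u$ be an energy solution on $[0,2T]$, where $T\ge T_0$ and $T_0$ is large and independent of $\e$. If $\Psi$ vanishes for $t\ge2T$, then
\begin{equation}\label{test}
\iint|u|^p\Psi+\e\int\big((g+Df)\Psi-f\Psi_t\big)\big|_{t=0}\,dx=\iint uP^*\Psi .
\end{equation}
By approximation, this also holds for the test functions built from $\phi_\la$ below.

Let $U=T^{\al-1}$ if $\al>1$. If $\al=1$, let $U=T^\de$ with $0<\de<1/2$. We may assume $1\le U\le T/16$. The thin layer and its normalized mass are
\[
K_T=\{T/2\le t\le T,\ -R\le t-r\le U\},\qquad
M(T)=T^{\frac{(m-1)p}2-n}\iint_{K_T}|u|^p .
\]

\subsection{First choice of the test function: cut-offs}
We begin with a crude bound. Let $\phi_*=\eta(r)\phi_1+1-\eta(r)$. Then $\phi_*\simeq1$, and $(-\Delta+V)\phi_*$ is bounded. So $\Psi=\eta(t/2T)^{2p'}\phi_*$ satisfies $|P^*\Psi|\les\Psi^{1/p}$. The data term in \eqref{test} is nonnegative, and Young's inequality gives
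\begin{equation}\label{crude}
\int_0^T\!\!\int|u|^p\les T^{n+1},\qquad\text{hence}\qquad\int_0^T\!\!\int|u|\les T^{n+1}.
\end{equation}

Next, let $\xi\in C_c^\infty(1/4,2)$ be nonnegative with $\xi=1$ on $[1/2,1]$, and take
\[
\Psi=\big(\xi(t/T)\,\eta(\tau/2U)\big)^{2p'},\qquad\tau=t-r .
\]
On its support, $r\ge T/8$. If $\Psi$ is viewed as a function of $(t,\tau)$, its d'Alembertian is $\Psi_{tt}+2\Psi_{t\tau}+\frac{n-1}r\Psi_\tau$. In particular, no term of size $U^{-2}$ appears. Therefore
\[
|P^*\Psi|\les\big((TU)^{-1}+T^{-\al}\big)\Psi^{1/p}\les T^{-\al}\Psi^{1/p}.
\]
The set $\supp\Psi\cap\supp u$ has measure $\les T^nU$. By \eqref{test} and Young's inequality, $\iint_{K_T}|u|^p\les T^{n-\al p'}U$. In view of \eqref{k}, this reads
\begin{equation}\label{Mup}
M(T)\les T^{-\frac\ga{2(p-1)}}\cdot\frac U{T^{\al-1}} .
\end{equation}

\subsection{Second choice of the test function: $e^{-\la t}\phi_\la$}
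Let $\Phi_\la=e^{-\la t}\phi_\la$ and $\Psi=\eta(t/T)\Phi_\la$. Then \eqref{test} gives
\begin{equation}\label{test2}
c_\la\e+\int_0^{T/2}\!\!\int|u|^p\Phi_\la\les\frac1T\int_{T/2}^T\!\int(T^{-1}+\la+D)|u|\Phi_\la ,
\end{equation}
where $c_\la=\int(g+(\la+D)f)\phi_\la\,dx>0$. Define
\[
h(\tau)=T^{\frac{m-1}2-1}\int_{T/2}^T\int_{\Sp^{n-1}}|u(t,(t-\tau)\om)|\,d\om\,dt,\qquad-R\le\tau\le U,
\]
and $h=0$ otherwise. Put $\hat h(\la)=\int e^{-\la\tau}h(\tau)\,d\tau$. By Jensen's inequality,
\begin{equation}\label{hM}
\|h\|_{L^p}^p\les M(T).
\end{equation}

Let $\al>1$ and $T^{1-\al}\le\la\le1$. On $K_T$, we have $r\ge T/4\ge\frac14\la^{-1/(\al-1)}$. So Lemma \ref{lem-eig} gives
\begin{equation}\label{PhiK}
\Phi_\la\simeq T^{-\frac{n-1-d}2}e^{-\la\tau}\quad\text{on }K_T .
\end{equation}
Also $T^{-1}+D\les\la$ on $K_T$. For $T/2\le t\le T$ and $\tau>U$, the monotonicity of $\phi_\la$ gives $\Phi_\la\les T^{-(n-1-d)/2}e^{-\la U}$. Using \eqref{crude} in that region, we deduce from \eqref{test2} that
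\begin{equation}\label{Mlow}
c_\la\e+\int_0^{T/2}\!\!\int|u|^p\Phi_\la\les\la\hat h(\la)+T^Ne^{-\la U},\qquad N=n+d+2 ,
\end{equation}
uniformly in $\la$. In particular, for $\la=1$, \eqref{hM} and H\"older's inequality give
\begin{equation}\label{eps}
\e\les M(T)^{1/p}+T^Ne^{-U}.
\end{equation}

\subsection{Subcritical case}
Let $\ga>0$. If $\al>1$, then \eqref{Mup} and \eqref{eps} give $\e\les T^{-\frac\ga{2p(p-1)}}$ whenever $T_0\le T<T_\e/2$. This proves that $T_\e<\infty$ and gives the first bound in \eqref{upper}.

If $\al=1$, fix $\la=C_0/\de$. By Lemma \ref{lem-eig}(ii), the upper bounds for $\Phi_\la$ used above hold with an extra factor $T^\de$. Hence \eqref{eps} holds with its right side multiplied by $C_\de T^\de$. Together with \eqref{Mup}, this gives
\[
\e\le C_\de T^{2\de-\frac\ga{2p(p-1)}} .
\]
Since $\de$ can be taken arbitrarily small, (ii) follows.

\subsection{Critical case}
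Let $\al>1$ and $\ga=0$, so that $k-1=(\al-1)/p$. Put $y(s)=M(e^s)$ and
\[
S=\Lambda\e^{-p(p-1)},\qquad\ell=\sqrt S ,
\]
where $\Lambda\ge1$ will be chosen below. Suppose that $\e$ is small and that a solution exists on $[0,2e^S]$. We derive a contradiction. The constants below do not depend on $\Lambda$.

The quantity $\exp((N+1)S-e^{(\al-1)\ell})$ tends to zero faster than any power of $\e$. So \eqref{Mup} and \eqref{eps} give
\begin{equation}\label{y1}
c_1\e^p\le y(s)\le C_1,\qquad\ell\le s\le S .
\end{equation}

Let $2\ell\le s\le S$ and $\ell\le\sigma\le s-\ell$. Apply \eqref{Mlow} with $T=e^s$ and $\la=e^{(1-\al)\sigma}$. On the left side, we keep only the integral over $K_{e^\sigma}$. There $\la\tau\le1$, so by \eqref{PhiK} with $e^\sigma$ in place of $T$, this integral is at least
\[
c\,e^{(1-k)\sigma}y(\sigma)=c\,\la^{1/p}y(\sigma).
\]
Since $\la U\ge e^{(\al-1)\ell}$, the last term of \eqref{Mlow} can be absorbed by means of the lower bound in \eqref{y1}. We obtain
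\begin{equation}\label{y2}
y(\sigma)\les\la^{1/p'}\hat h(\la).
\end{equation}
For $\la\le1$, we have
\[
\la^{1/p'}\hat h(\la)\le e^R\int_0^\infty e^{-z}\la^{-1/p}h(z/\la-R)\,dz .
\]
By Minkowski's inequality, the norm of the right side in $L^p(d\la/\la)$ is at most $e^R\|h\|_{L^p}\int_0^\infty e^{-z}z^{-1/p}dz$. Thus \eqref{y2} and \eqref{hM} yield
\begin{equation}\label{y3}
\int_\ell^{s-\ell}y(\sigma)^p\,d\sigma\le C_2\,y(s),\qquad2\ell\le s\le S .
\end{equation}

By \eqref{y3}, if $y\ge a$ on $[s_*,S]$ with $s_*\ge\ell$, then $y\ge2a$ on $[s_*+\ell+2C_2a^{1-p},S]$. Start with $s_*=\ell$ and $a=c_1\e^p$. After $J=\mathcal O(\ln\e^{-1})$ steps, we find that $y>C_1$ on $[s_J,S]$, where
\[
s_J\le(J+1)\ell+C_3\e^{-p(p-1)} .
\]
With $\Lambda=2C_3+1$ and $\e$ small, we have $s_J<S$, which contradicts \eqref{y1}. This proves the second bound in \eqref{upper}. Finally, $\e$ entered the argument only through the lower bound \eqref{eps}, where it may be replaced by any smaller number. So $T_\e<\infty$ for every $\e>0$. \qed

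\section{Proof of Theorem \ref{thm-exist}}\label{sec-exist}

We first treat $\al>1$. For $u\in H^3_{loc}$ supported in $\Gamma$, define
\[
\cN[u](\tau)=\sup_{i\ge0}\,[Au]_i(\tau),\qquad
\|u\|_X=\|u\|_{H^3(\R\times B_4)}+\|\cN[u]\|_{L^p_\tau\cap L^\infty_\tau}.
\]

\subsection{Estimate of the nonlinearity}

\begin{lem}\label{lem-non}
Let $n\le3$, $p>2$ and $j\ge0$. For almost every $\tau$,
\[
\|\psi(\tau)\|_{L^\infty(I_j\times\Sp^{n-1})}\les[\psi]_j,\qquad[A\chi_j|u|^p]_j\les2^{-jk}[\psi]_j^p .
\]
Moreover, $\||u|^p\|_{(-1)}\les\|u\|_{H^3(\R\times B_4)}^p$.
\end{lem}

\begin{proof}
In the variable $z=\ln r$, we have $Y=\pa_z$, and $I_j\times\Sp^{n-1}$ becomes a fixed cylinder of dimension at most $3$. On this cylinder $H^1\subset L^6$. Also $H^1\subset L^\infty_zL^4_\om$, since $\sup_z\|h\|_{L^4_\om}^4\les\|h\|_{L^6}^3\|h\|_{H^1}$. The $H^1$ norms of $\psi$ and $Z\psi$ are $\les[\psi]_j$. Using $W^{1,4}\subset L^\infty$ and $H^1\subset L^4$ on the sphere, we get
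\[
\|\psi\|_{L^\infty}+\|Z\psi\|_{L^\infty_zL^4_\om}+\|Y\psi\|_{L^2_zL^4_\om}\les[\psi]_j .
\]
For $Z'\in\{Z,Y\}$, we have $|Z'Z|\psi|^p|\les|\psi|^{p-1}|Z'Z\psi|+|\psi|^{p-2}|Z'\psi||Z\psi|$. The terms with fewer derivatives are simpler, and so $[|\psi|^p]_j\les[\psi]_j^p$. Now $A|u|^p=A^{1-p}|\psi|^p$, and both $\chi_jA^{1-p}$ and $Y(\chi_jA^{1-p})$ are $\mathcal O(2^{-jk})$. This proves the second claim. The last one follows from $H^3\subset L^\infty\cap W^{1,4}$ on $\R\times B_4$.
\end{proof}

Since $\|\cN^p\|_{L^1\cap L^2}\les\|\cN\|_{L^p\cap L^\infty}^p$, it follows that
\begin{equation}\label{non}
\|u\|_{L^\infty}\les\|u\|_X,\qquad\||u|^p\|_{(j)}\les2^{-jk}\|u\|_X^p\quad(j\ge-1).
\end{equation}

\subsection{Summation over the shells}
Let $u_j=\cE(\chi_jF)$ and $\cN_j=\cN[u_j]$. For $2<s<\infty$, choose
\[
0<\ka_-<\frac{\al-1}s<\ka_+<\frac{\al-1}2 .
\]
Apply Proposition \ref{prop} with $\ka_-$ when $i\le j$, and with $\ka_+$ when $i>j$. For some $c>0$, we get
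\[
\|o_i\|_{L^s_\tau}\les2^{-c|i-j|}\,2^{j(1+\frac{\al-1}s)}\|F\|_{(j)} .
\]
By \eqref{tele}, $\cN_j\les\sum_io_i$. Hence
\begin{equation}\label{shell1}
\|\cN_j\|_{L^s_\tau}\les2^{j(1+\frac{\al-1}s)}\|F\|_{(j)},\qquad2<s<\infty .
\end{equation}
Similarly, taking $s=\infty$ and $\ka=\frac{\al-1}{2p}$, we get
\begin{equation}\label{shell2}
\|u_j\|_{H^3(\R\times B_4)}+\|\cN_j\|_{L^\infty_\tau}\les2^{j(1+\frac{\al-1}{2p})}\|F\|_{(j)} .
\end{equation}

For $J\ge1$, let $\chi_{\le J}=\sum_{j\le J}\chi_j$, which equals $1$ for $r\le2^J$. We claim that
\begin{equation}\label{sum}
\|\cE(\chi_{\le J}|u|^p)\|_X\les\Lambda_J\|u\|_X^p,\qquad
\Lambda_J=
\begin{cases}
1,&\ga<0,\\
J^{1/p},&\ga=0,\\
2^{J\ga/(2p)},&\ga>0,
\end{cases}
\end{equation}
where $J=\infty$ is allowed if $\ga<0$.

To prove this, let $\|u\|_X=1$ and $F=|u|^p$. By \eqref{k}, we have $1-k+\frac{\al-1}p=\frac\ga{2p}$. So \eqref{non}, \eqref{shell1} and \eqref{shell2} give
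\begin{gather}
\|\cN_j\|_{L^s_\tau}\les2^{\frac{j\ga}{2p}}\,2^{j(\al-1)(\frac1s-\frac1p)},\qquad2<s<\infty,\label{Nj}\\
\|u_j\|_{H^3(\R\times B_4)}+\|\cN_j\|_{L^\infty_\tau}\les2^{\frac{j\ga}{2p}}\,2^{-j\frac{\al-1}{2p}}.\notag
\end{gather}
With $s=p$, summation of geometric series proves \eqref{sum}, except for the $L^p_\tau$ norm when $\ga=0$.

In that case, we use a standard real interpolation argument. Fix $2<s_0<p<s_1<\infty$, and put
\[
a_j=2^{-j\frac{\al-1}p},\qquad B(\tau)^p=\sum_{j\le J}\ \sum_{s=s_0,s_1}a_j^{p-s}\cN_j(\tau)^s .
\]
By \eqref{Nj}, each term has integral $\les1$, so $\|B\|_{L^p}^p\les J$. By the definition of $B$,
\[
\cN_j\le B\min_{s=s_0,s_1}(a_j/B)^{1-p/s}.
\]
The two exponents have opposite signs, and $a_j$ is a geometric sequence. Thus $\sum_{j\le J}\cN_j\les B$, and \eqref{sum} follows.

\subsection{Iteration}
We first turn the data into a source. Since $n\le3$ and $p>2$, the standard local theory in $H^3\times H^2$ gives, for small $\e$, a solution $\tilde u$ of \eqref{main} for $|t|\le1$. It is supported in $r\le R+|t|$, and $\|\tilde u\|_{H^3((-1,1)\times\R^n)}\les\e$. Let $\theta(t)\ge0$ be smooth, with $\theta=0$ for $t\le-3/4$ and $\theta=1$ for $t\ge-1/4$. Then
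\[
H:=P(\theta\tilde u)-|\theta\tilde u|^p=[P,\theta]\tilde u+(\theta-\theta^p)|\tilde u|^p
\]
is supported in a fixed compact subset of $\Gamma\cap\{t<0\}$, and $\|H\|_{H^2}\les\e$. By \eqref{shell1} and \eqref{shell2}, $\|\cE H\|_X\le C_1\e$.

Let $2^J>R+2$, and define
\[
u^{(0)}=0,\qquad u^{(l+1)}=\cE\big(H+\chi_{\le J}|u^{(l)}|^p\big).
\]
By \eqref{sum}, there is $c_0>0$ such that $\|u^{(l)}\|_X\le2C_1\e$ for all $l$, provided that
\begin{equation}\label{small}
\Lambda_J\,\e^{p-1}\le c_0 .
\end{equation}
The iterates are then uniformly bounded by \eqref{non}, so
\[
|P(u^{(l+1)}-u^{(l)})|\les|u^{(l)}-u^{(l-1)}| .
\]
By the energy inequality, they converge in $C_tH^1\cap C^1_tL^2$ on every bounded time interval. The limit $u$ is bounded, is supported in $\Gamma$, and solves $Pu=H+\chi_{\le J}|u|^p$.

For $t\le0$, the function $\theta\tilde u$ is a bounded solution of the same equation, so it coincides with $u$. Hence $u$ has the required data at $t=0$. By finite speed of propagation, $\supp u(t)\subset B_{t+R}$ for $t\ge0$. Therefore $u$ is an energy solution of \eqref{main} on $[0,2^J-R]$.

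If $\ga<0$, we take $J=\infty$ and obtain (i). If $\ga\ge0$, the largest $J$ satisfying \eqref{small} gives \eqref{lower}.

\subsection{The case $\al=1$}
Here $p>p_1(m)$ means $k>1$. Choose $0<\de<1/4$ with $(2p+1)\de<k-1$, and define $X$ as before, but with
\[
\cN[u]=\sup_{i\ge0}2^{-2i\de}[Au]_i .
\]
Proposition \ref{prop} with $\ka=-\de$ and \eqref{tele} give $\|\cE(\chi_jF)\|_X\les2^{j(1+\de)}\|F\|_{(j)}$. Lemma \ref{lem-non} gives $\|u\|_{L^\infty}\les\|u\|_X$ and $\||u|^p\|_{(j)}\les2^{j(2p\de-k)}\|u\|_X^p$. Summing over $j$, we obtain \eqref{sum} with $J=\infty$ and $\Lambda_J=1$. The iteration is unchanged, and (i) follows. \qed

\section{Proof of Theorem \ref{thm-Coul}}\label{sec-Coul}

By the Hardy and Sobolev inequalities, $u\mapsto|u|^p-Vu$ is Lipschitz from bounded sets of $H^1$ to $L^2$. So there is a unique maximal energy solution. It is radial, and it can be continued as long as $(u,u_t)$ stays bounded in $H^1\times L^2$.

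Let $\psi=r^{(n-1)/2}u$ and $c_n=(n-1)(n-3)/4\ge0$. Then
\[
\psi_{tt}-\psi_{rr}+c_nr^{-2}\psi=G:=-vr^{-\al}\psi+r^{-k}|\psi|^p .
\]
The assumption on $p$ gives
\begin{equation}\label{range}
\al\le k<2\al,\qquad\al-k+\frac{p-1}2>0 .
\end{equation}
Put
\[
\sigma=r^{\al-k},\qquad w=1+\sigma,\qquad h=r^\al w,\qquad\Theta(t)=\sup_{r>0}w|\psi(t,r)|^{p-1}.
\]
We have $\psi^2\le r\|\psi_r\|^2$ and $\psi^2\le2\|\psi\|\|\psi_r\|$, with norms in $L^2(dr)$. By \eqref{range}, it follows that
\begin{equation}\label{Theta}
\Theta^{\frac1{p-1}}=\|w^{\frac1{p-1}}\psi\|_{L^\infty}\les\|\psi\|+\|\psi_r\|\les\|u\|_{H^1}.
\end{equation}
In particular, $\Theta$ is continuous in $t$.

We use the conserved energy
\[
E=\int_0^\infty\psi_t^2+\psi_r^2+c_nr^{-2}\psi^2+r^{-\al}\Big(v\psi^2-\frac{2\sigma}{p+1}|\psi|^p\psi\Big)dr
\]
and the functional
\[
I(t)=\int_0^\infty h\big(|L\psi|^2+c_nr^{-2}\psi^2\big)+w\Big(v\psi^2-\frac{2\sigma}{p+1}|\psi|^p\psi\Big)dr .
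\]
By \eqref{range}, $h(0)=0$, $h'\ge0$ and $(r^{-2}h)'\le0$. So the multiplier $2hL\psi$ gives
\[
\int_0^\infty h\big(|L\psi|^2+c_nr^{-2}\psi^2\big)dr\,\Big|_0^t\le\int_0^t\!\!\int_0^\infty2hG\,L\psi\,dr\,dt' .
\]
For smooth sources, this is an integration by parts. The general case follows by approximating the source of $u$ in $L^1_tL^2_x$ and using Hardy's inequality. Now
\[
2hG\,L\psi=-vw\,L(\psi^2)+\frac{2w\sigma}{p+1}L(|\psi|^p\psi),\qquad(w\sigma)'=(1+2\sigma)w' .
\]
We integrate by parts once more. There is no boundary term at $r=0$, since $w\psi^2=\mathcal O(r^{1+\al-k})$ and $\Theta<\infty$. We obtain
\begin{equation}\label{I}
I(t)-I(0)\le\int_0^t\!\!\int_0^\infty w'\Big(v\psi^2-\frac{2(1+2\sigma)}{p+1}|\psi|^p\psi\Big)dr\,dt' .
\end{equation}

Suppose that $\Theta\le v/2$ on $[0,t]$. Then the bracket in \eqref{I} is nonnegative, and $w'\le0$, so $I(t)\le I(0)$. The brackets in $E$ and $I$ are at least $v\psi^2/2$. Hence
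\[
\|\psi_t\|^2+\|\psi_r\|^2+c_n\|r^{-1}\psi\|^2+\frac v2\|\psi\|^2\le E+I(0)\les\e^2 .
\]
Thus $\|(u,u_t)(t)\|_{H^1\times L^2}\les\e$, and $\Theta(t)\les\e^{p-1}$ by \eqref{Theta}. For small $\e$, a continuity argument shows that these bounds hold on the whole interval of existence. The solution is therefore global. \qed

\end{document}
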